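\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{$A_\infty$-algebra structures from tensor powers of a $\K_2$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conner and Goetz proved that for every $n$ there is a $\K_2$-algebra with quadratic and cubic relations whose Yoneda algebra carries a canonical $A_\infty$-structure with $m_3,\ldots,m_{n+3}$ all nonzero. We give a short proof using the tensor powers of $K\langle a,b,c\rangle/(abc)$. The $\K_2$ property comes from the K\"unneth formula, and the higher multiplications are detected in the tensor powers of a seven-dimensional differential graded algebra. The argument works over any field, and it applies to every canonical structure that is compatible with the natural multigrading.
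\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an arbitrary field, $\N=\{0,1,2,\ldots\}$, modules are left modules, and tensor products are taken over $K$. Let $B$ be a connected graded $K$-algebra, finitely generated in degree 1, and let $(Q,d)$ be a minimal graded free resolution of the trivial module $_BK$. The $B$-linear maps $Q\to Q$ that lower homological degree by $p$ form the degree $p$ part of a differential graded (DG) algebra $\End_B(Q)$. Its product is composition, and its differential is $\partial v=dv-(-1)^pvd$. Its cohomology is the \emph{Yoneda algebra} $E(B)=\bigoplus_p\Ext^p_B(K,K)$.

\begin{defn}[\cite{CS}]
The algebra $B$ is a \emph{$\K_2$-algebra} if the classes of cohomological degrees 1 and 2 generate $E(B)$.
\end{defn}

An \emph{$A_\infty$-structure} on a graded vector space $E$ is a family of linear maps $m_i:E^{\otimes i}\to E$ of degree $2-i$, for $i\ge1$, subject to the Stasheff identities \cite[\S3.1]{Keller}. We will only need the identities for a morphism.

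\begin{defn}
Let $E$ be an $A_\infty$-algebra with $m_1=0$ and let $U$ be a DG algebra. A \emph{quasi-isomorphism} $f:E\to U$ is a family of linear maps $f_i:E^{\otimes i}\to U$ of degree $1-i$, for $i\ge 1$, such that
\begin{equation}\tag{MI}\label{MI}
\begin{split}
\partial f_i(x_1,\ldots,x_i)={}&\sum_{1\le s<i}\pm f_s(x_1,\ldots,x_s)\,f_{i-s}(x_{s+1},\ldots,x_i)\\
&+\sum_{1\le s<t\le i}\pm f_{i-t+s}\bigl(x_1,\ldots,m_{t-s+1}(x_s,\ldots,x_t),\ldots,x_i\bigr)
\end{split}
\end{equation}
and $f_1$ induces an isomorphism $E\to H^*U$.
\end{defn}

The signs depend only on the indices and on the cohomological degrees of the arguments. They are given in \cite[\S3.4]{Keller}, and their values play no part below. Apart from elementary homological algebra, the one result we quote is Kadeishvili's theorem. See \cite[\S3.3]{Keller} for this formulation and \cite[\S\S1--2]{LPWZ} for the additional grading.

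\begin{thm}[\cite{Kad}]\label{Kadeishvili}
Let $U$ be a DG algebra. There is an $A_\infty$-structure on $H^*U$, with $m_1=0$ and $m_2$ the induced product, together with a quasi-isomorphism $f:H^*U\to U$ inducing the identity. Any two such structures are isomorphic as $A_\infty$-algebras. If $U$ has an additional grading by an abelian group, both statements hold with all maps preserving that grading.
\end{thm}

The structures on $E(B)$ obtained in this way from $\End_B(Q)$ are called \emph{canonical}. For a Koszul algebra there is one in which only $m_2$ is nonzero. For an $N$-Koszul algebra, He and Lu \cite{HL} showed that $m_2$ and $m_N$ suffice. Conner and Goetz proved that nothing of this kind is forced on the canonical structures associated to a $\K_2$-algebra.

\begin{thm}[{\cite[Theorem 1.5]{CG}}]\label{CGthm}
Given $n\in\N$, there is a $\K_2$-algebra $B$ with quadratic and cubic defining relations, and a canonical $A_\infty$-structure on $E(B)$, such that $m_i\ne0$ for $3\le i\le n+3$.
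\end{thm}

Their proof finds a normal form in an algebra with overlapping relations, builds an infinite minimal resolution from several families of complexes, verifies a matrix criterion for the $\K_2$ property, and runs Merkulov's recursion on explicit chain maps and homotopies. The purpose of this paper is to give a simpler proof. (The comparison of two monomial algebras in \cite[Theorem 1.6]{CG} is a separate result, which we do not revisit.)

We use the algebra $B=\bigl(K\langle a,b,c\rangle/(abc)\bigr)^{\otimes r}$. It is $\Z^{3r}$-graded by the degrees in its $3r$ generators. Call a canonical structure on $E(B)$ \emph{multigraded} if the maps $m_i$ and $f_i$ of Theorem \ref{Kadeishvili} preserve this grading. Our main result is as follows.

\begin{thm}\label{Main}
Let $r\ge2$ and $B=\bigl(K\langle a,b,c\rangle/(abc)\bigr)^{\otimes r}$. Then
\begin{enumerate}
\item $B$ is a $\K_2$-algebra with quadratic and cubic defining relations, and
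\item every multigraded canonical $A_\infty$-structure on $E(B)$ has $m_i\neq0$ for $3\le i\le r+2$ and $m_i=0$ for $i>r+2$.
\end{enumerate}
\end{thm}

Multigraded canonical structures exist by Theorem \ref{Kadeishvili}, so the case $r=n+2$ gives Theorem \ref{CGthm}.

Several ingredients come from earlier work. The algebra $K\langle a,b,c\rangle/(abc)$ is the one-vertex form of a standard example with $m_3\ne0$ \cite[\S3.3]{Keller}. Cassidy and Shelton \cite{CS} showed that tensor products preserve the $\K_2$ property. That tensor products create operations of new arities is known from work of Vejdemo-Johansson \cite{VJ}, who extended results of Berciano and Umble. He uses the Saneblidze--Umble diagonal, and his theorem concerns factors whose higher operations have arity at least 4, so it does not cover cubic relations. From \cite{CG} we keep the words $a_ib_ic_i$, the product of the classes dual to the $c_i$ as a last argument, and the idea of choosing arguments for which the recursion has only one term. That recursion is an instance of the familiar link between higher multiplications and Massey products (see \cite{BMM}).

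Like \cite{CG}, we make no claim about all canonical structures. A result of that stronger kind, for a quiver algebra with quartic relations found by Chuang and King, appears in \cite[Theorem 1.4]{DGT}.

In Section 2 we define $B$ and resolve its trivial module. In Section 3 we replace the endomorphism algebra of the resolution by a finite-dimensional one and prove that $B$ is $\K_2$. In Section 4 we find the nonzero higher multiplications and complete the proof of Theorem \ref{Main}.

\section{The Algebra $B$ and a Minimal Resolution of $_BK$}

In this section we resolve the trivial module over one tensor factor and then take tensor powers.

Let $A=K\langle a,b,c\rangle/(abc)$, fix $r\ge2$, and put $B=A^{\otimes r}$. Write $a_j,b_j,c_j$ for the generators of the $j$th factor. The defining relations of $B$ are the cubics $a_jb_jc_j$ and the quadratic commutators of generators with different subscripts. The algebras $A$ and $B$ are graded by $\Z^3$ and $\Z^{3r}$, and we write multidegrees as commutative monomials in the generators.

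Let $P$ be the complex of free $A$-modules
$$
0\to Ae_{abc}\xrightarrow{\ d\ }Ae_a\oplus Ae_b\oplus Ae_c\xrightarrow{\ d\ }Ae\to 0,
$$
where $d(e_{abc})=ab\,e_c$, $d(e_a)=ae$, $d(e_b)=be$ and $d(e_c)=ce$. The multidegree of each basis element is its subscript, and that of $e$ is trivial.

\begin{lemma}\label{Resolution}
The complex $P$ is a minimal graded free resolution of $_AK$, and $Q=P^{\otimes r}$ is a minimal graded free resolution of $_BK$.
\end{lemma}

\begin{proof}
The words not containing $abc$ form a basis of $A$. Sorting them by last letter shows that the augmentation ideal is $Aa\oplus Ab\oplus Ac$. Appending a letter to a basis word gives another basis word, unless the letter is $c$ and the word ends in $ab$, in which case it gives zero. So right multiplication by $a$, by $b$, and hence by $ab$ is injective, and the left annihilator of $c$ is $Aab$. Thus $P$ resolves $_AK$. By the K\"unneth formula, $Q$ resolves $_BK$. Both resolutions are minimal because all entries of their differentials lie in the augmentation ideal.
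\end{proof}

\section{A Small DG Algebra from the Resolution}

In this section we find a seven-dimensional DG subalgebra of $\End_A(P)$ that carries all of its cohomology. We then read off $E(B)$.

An endomorphism of $P$ or $Q$ has \emph{weight} $w$ if it lowers multidegrees by $w$. From now on, \emph{degree} means cohomological degree. The following table defines six elements of $\End_A(P)$. Each is zero on the basis elements not listed.
$$
\begin{array}{c|l|c|c}
 & \text{values} & \text{degree} & \text{weight}\\ \hline
\alpha & e_a\mapsto e & 1 & a\\
\beta & e_b\mapsto e & 1 & b\\
\gamma & e_c\mapsto -e,\quad e_{abc}\mapsto ae_b & 1 & c\\
\eta & e_{abc}\mapsto e_a & 1 & bc\\
\omega & e_{abc}\mapsto ae & 2 & bc\\
\zeta & e_{abc}\mapsto e & 2 & abc
\end{array}
$$
Let $D$ be the $K$-span of these six maps and the identity map $1$.

\begin{lemma}\label{Model}
We have
\begin{equation}\label{rules}
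\beta\gamma=\omega,\qquad \alpha\eta=\zeta,\qquad \partial\eta=\omega,
\end{equation}
and all other products and differentials of the six maps are zero. Hence $D$ is a DG subalgebra of $\End_A(P)$, and $H^*D$ has basis $1,\alpha,\beta,\gamma,\zeta$. The inclusion $D\to\End_A(P)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Since $P$ has length 2, maps of degree greater than 2 are zero, and a map of degree 2 is determined by its value on $e_{abc}$. Of the four maps of degree 1, only $\gamma$ and $\eta$ are nonzero on $e_{abc}$. Only $\beta$ is nonzero on $\gamma(e_{abc})=ae_b$, and only $\alpha$ is nonzero on $\eta(e_{abc})=e_a$. This gives the products. For $v$ of degree 1 we have
$$(\partial v)(e_{abc})=d\bigl(v(e_{abc})\bigr)+ab\,v(e_c).$$
This is $0$ for $v=\alpha,\beta,\gamma$, and it is $ae$ for $v=\eta$.

Because $P$ is a bounded complex of free modules, composing with the augmentation $P\to K$ gives a quasi-isomorphism $\End_A(P)\to\Hom_A(P,K)$. The target has zero differential. Up to sign, the maps $1,\alpha,\beta,\gamma,\zeta$ are sent to the basis dual to $e,e_a,e_b,e_c,e_{abc}$. So they also represent a basis of $H^*\End_A(P)$.
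\end{proof}

Let $U=D^{\otimes r}$, the tensor product of DG algebras with the usual Koszul signs. For $v\in D$, write $v_j$ for the copy of $v$ in the $j$th factor. A \emph{monomial} is a tensor product of $r$ elements of $\{1,\alpha,\beta,\gamma,\eta,\omega,\zeta\}$. The monomials form a basis of $U$, and the weight of a monomial determines the weight of each of its factors. By the K\"unneth formula, the monomials with no factor $\eta$ or $\omega$ give a basis of $H^*U$. We use the same notation for these monomials and their classes.

\begin{prop}\label{K2}
There is a weight-preserving quasi-isomorphism of DG algebras $U\to\End_B(Q)$. The algebra $B$ is a $\K_2$-algebra.
\end{prop}

\begin{proof}
Since $P$ has a finite $A$-basis, the tensor product of maps is an isomorphism of DG algebras $\End_A(P)^{\otimes r}\to\End_B(Q)$. Its restriction to $U$ is a quasi-isomorphism by Lemma \ref{Model} and the K\"unneth formula. So $E(B)\cong H^*U$ is generated by the classes $\alpha_j,\beta_j,\gamma_j$ of degree 1 and the classes $\zeta_j$ of degree 2.
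\end{proof}

\section{$A_\infty$-algebra Structures on $E(B)$}

In this section we show that the relations \eqref{rules} force nonzero higher multiplications.

Let $E$ be an $A_\infty$-algebra with $m_1=0$, and let $f:E\to U$ be a quasi-isomorphism. Assume that $E$ is graded by weight and that all $m_i$ and $f_i$ preserve weight. We identify $E$ with $H^*U$ by means of $f_1$. By \eqref{MI} with $i=2$, this identifies $m_2$ with the product of $H^*U$. Fix $k$ with $1\le k\le r$ and put
$$
x=\alpha_1\cdots\alpha_k,\qquad y=\beta_1+\cdots+\beta_k,\qquad z=\gamma_1\cdots\gamma_k.
$$
The next lemma removes almost every term of \eqref{MI} on the arguments we will use.

\begin{lemma}\label{Vanishing}
We have $f_1(x)=x$, $f_1(y)=y$ and $f_1(z)=z$. For $i\ge2$,
\begin{enumerate}
\item $f_i$ and $m_i$ vanish on $(y,\ldots,y)$,
\item $f_i$ and $m_i$ vanish on $(x,y,\ldots,y)$, and
\item $m_i$ vanishes on $(y,\ldots,y,z)$.
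\end{enumerate}
\end{lemma}

\begin{proof}
Each of $x$, $z$ and $\beta_j$ is the only monomial of its weight, and $f_1$ sends a class to a representative of the same weight. This proves the first statement. For the others, expand each $y$ as a sum and compare weights.

For (1), a monomial whose weight is a product of $i$ letters $b_j$ is a product of $i$ of the $\beta_j$, so it has degree $i$. But $f_i(y,\ldots,y)$ has degree 1 and $m_i(y,\ldots,y)$ has degree 2. This leaves only $m_2(y,y)=y^2$, which is zero because the $\beta_j$ anticommute and have square zero.

For (2), a monomial occurring in either value would have a factor of weight $ab^s$ with $s\ge1$. No such weight occurs in $D$.

For (3), a monomial occurring in the value would have a factor of weight $b^sc$ with $s\ge1$. No such weight occurs in $H^*D$.
\end{proof}

\begin{prop}\label{Nonzero}
With $k$ copies of $y$, we have $m_{k+2}(x,y,\ldots,y,z)\neq0$.
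\end{prop}

\begin{proof}
For $0\le j\le k$ let $u_j=f_{j+1}(y,\ldots,y,z)$, with $j$ copies of $y$. Let $\lambda_j$ be the coefficient in $u_j$ of the monomial
$$\eta_1\cdots\eta_j\,\gamma_{j+1}\cdots\gamma_k.$$
Since $u_0=z$, we have $\lambda_0=1$.

Let $1\le j\le k$. By Lemma \ref{Vanishing}, the identity \eqref{MI} for $(y,\ldots,y,z)$ reads
$$\partial u_j=\pm\, y\,u_{j-1}.$$
We compare the coefficients of $M=\eta_1\cdots\eta_{j-1}\,\omega_j\,\gamma_{j+1}\cdots\gamma_k$ on the two sides. By Lemma \ref{Model}, each term of the differential of a monomial is obtained, up to sign, by changing one factor $\eta$ to $\omega$. Each term of $y$ times a monomial is obtained, up to sign, by changing one factor $\gamma$ to $\omega$ or one factor $1$ to $\beta$. The monomial $M$ has exactly one factor $\omega$ and no factor $\beta$. So its coefficient is $\pm\lambda_j$ on the left and $\pm\lambda_{j-1}$ on the right. By induction, $\lambda_k=\pm1$.

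By Lemma \ref{Vanishing} again, the identity \eqref{MI} for $(x,y,\ldots,y,z)$ reads
$$
f_1m_{k+2}(x,y,\ldots,y,z)=\pm\,x\,u_k\pm\partial f_{k+2}(x,y,\ldots,y,z).
$$
The monomial $\zeta_1\cdots\zeta_k$ has no factor $\omega$, so it does not occur in any coboundary. In $xu_k$ it arises only from the product of $x$ with $\eta_1\cdots\eta_k$. Its coefficient on the right is therefore $\pm\lambda_k=\pm1$, and so the left side is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Part (1) follows from the presentation of $B$ in Section 2 and Proposition \ref{K2}.

For (2), apply Theorem \ref{Kadeishvili} to $U$, graded by weight. This gives an $A_\infty$-structure on $H^*U\cong E(B)$ and a weight-preserving quasi-isomorphism to $U$. Composing with the map $U\to\End_B(Q)$ shows that this structure is canonical and multigraded. By the uniqueness in Theorem \ref{Kadeishvili}, every multigraded canonical structure is isomorphic to this one by a weight-preserving isomorphism, so it too has a weight-preserving quasi-isomorphism to $U$. Proposition \ref{Nonzero} with $k=1,\ldots,r$ now shows that $m_i\neq0$ for $3\le i\le r+2$.

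Finally, for a monomial of $E(B)$, the number of letters in its weight minus its degree is the number of its factors $\zeta$. The map $m_i$ preserves weight and has degree $2-i$, so every monomial occurring in its image has at least $i-2$ factors $\zeta$. There are only $r$ factors in all, so $m_i=0$ for $i>r+2$.
\end{proof}

\end{document}
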